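\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{motivating}{Motivating Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\av}{av}

\begin{document}

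\title[Gromov--Hausdorff distances and Lipschitz Borsuk--Ulam theorems]{Gromov--Hausdorff distances between spheres,\\ Lipschitz Borsuk--Ulam theorems, and Gaussian loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotics of the Gromov--Hausdorff distance between round spheres $S^n$ and $S^k$ as $k/n\to\infty$. For every fixed $n\ge3$,
\[
\dgh(S^n,S^k)=\frac\pi2-(1+o(1))\sqrt{\frac{(n-2)\log k}{k}}.
\]
Our estimate is uniform in $n$, and it identifies the next term when $n$ also grows. The lower bound on the distance comes from a Borsuk--Ulam theorem for many Lipschitz functions, which shows that the topological and volumetric obstructions to covering a sphere multiply. We prove it by equivariant localization on a space of Gaussian loops. The matching correspondences are built from random caps indexed by a tree. The same methods show that, for a compact metric space of diameter less than $\pi$, the distances to spheres recover the box dimension whenever it is at least two.
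\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Round spheres are the basic test family for the Gromov--Hausdorff distance $\dgh$. Lim, M\'emoli, and Smith~\cite{LMS} posed the problem of finding $\dgh(S^n,S^k)$ for $n<k$, where the unit spheres carry their geodesic metrics. Adams et al.~\cite{ABC} proved the lower bound $2\cdot\dgh(S^n,S^k)\ge c_{n,k}$. Here $c_{n,k}$ is the infimal scale at which the Vietoris--Rips complex of $S^n$ receives a continuous odd map from $S^k$. One of their aims was to capture the dependence on $k$: the distance tends to $\frac\pi2$ as $k$ grows, and the earlier Borsuk--Ulam bound did not detect this. We therefore study the gap
\[
\Delta_{n,k}:=\tfrac\pi2-\dgh(S^n,S^k).
\]

Harrison and Jeffs~\cite{HJ} showed that the bound of~\cite{ABC} is exact for $n=1$ and gives the correct order $\Delta_{2,k}=\Theta(k^{-1/2})$ for $n=2$. They conjectured that it gives the correct order, which would be $k^{-1/n}$, for every $n$. A volume argument of Lim, M\'emoli, and Wang~\cite{LMW} shows that this fails for $n\ge3$. For fixed $n\ge3$, these two papers leave
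\[
\Omega\Big(\frac1{\sqrt k}\Big)\le\Delta_{n,k}\le(1+o(1))\sqrt{\frac{n\log k}{k}}.
\]

\begin{motivating}
How far apart are $S^n$ and $S^k$ when $k$ is much larger than $n$, and what part does the Borsuk--Ulam theorem play in the answer?
\end{motivating}

Neither of the displayed bounds is sharp. Our main result gives the answer uniformly in both dimensions; see Table~\ref{table}.

\begin{mainthm}
Let $n\ge2$ and $k\ge3n$, and put $L=\log(k/n)$. Then
\[
k\cdot\Big(\frac\pi2-\dgh(S^n,S^k)\Big)^2=(n-2)L+n\log L+O(n+\log L),
\]
with an absolute implied constant. In particular, uniformly in $n\ge3$,
\[
\frac\pi2-\dgh(S^n,S^k)\sim\sqrt{\frac{(n-2)\log(k/n)}{k}}\qquad\text{as }k/n\to\infty.
\]
\end{mainthm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Range & $k\cdot\Delta_{n,k}^2$ & Reference\\
\hline
$n=1$ & $\Theta(1/k)$, known exactly & \cite{ABC,HJ}\\
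$n=2$ & $\Theta(1)$ & \cite{ABC,HJ}\\
$n\ge3$ fixed & $(n-2)\log k+O_n(\log\log k)$ & Main Theorem\\
$k=\lambda n$, $\lambda\ge3$, $n\ge\log\lambda$ & $n\,(\log\lambda+\log\log\lambda+O(1))$ & Main Theorem\\
\hline
\end{tabular}
\medskip
\caption{The gap between $\dgh(S^n,S^k)$ and $\frac\pi2$.}\label{table}
\end{table}

The coefficient $n-2$ arises as follows. A function $S^k\to S^n$ of small distortion pulls a cover of $S^n$ by small balls back to a cover of $S^k$ by sets of controlled diameter. Suppose that $N$ sets of diameter at most $\pi-2t/\sqrt k$ cover $S^k$. The Borsuk--Ulam theorem gives $N\ge k+2$, and concentration of measure gives $N\ge e^{t^2/2}$. We prove that, up to a power of $t$, the \emph{product} of these bounds holds.

\begin{theorem}[Lipschitz Borsuk--Ulam theorem]\label{thm:BU}
There is an absolute constant $t_1$ such that the following holds for all $k\ge1$ and $t\ge t_1$. If $f_1,\dots,f_N\colon S^k\to\R$ are odd and $1$-Lipschitz, and
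\[
N<k\,t^{-12}e^{t^2/2},
\]
then some $x\in S^k$ satisfies $|f_i(x)|<t/\sqrt k$ for every $i$. Consequently, every cover of $S^k$ by sets of diameter at most $\pi-2t/\sqrt k$ has at least $k\,t^{-12}e^{t^2/2}$ members.
\end{theorem}

At resolution $k^{-1/2}$, a fixed sphere $S^n$ has about $k^{n/2}$ distinguishable points. Solving $k^{n/2}=k\,e^{t^2/2}$ gives $t^2=(n-2)\log k$. Thus the $-2$ in the Main Theorem is the contribution of topology.

The other half of the Main Theorem is a construction.

\begin{theorem}\label{thm:upper}
If $n\ge3$ and $L=\log(k/n)$ exceeds a suitable absolute constant, then there is a correspondence between $S^k$ and $S^n$ of distortion at most $\pi-2\tau$, where $\tau>0$ and
\[
k\tau^2\ge(n-2)L+n\log L-O(n+\log L).
\]
\end{theorem}

Question~8.11 of~\cite{ABC} asks whether $\dgh(S^n,S^k)$ decreases in $n$. Knowing the leading coefficient lets us compare neighboring values of $n$.

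\begin{corollary}\label{cor:monotone}
There is an absolute constant $C$ such that $\dgh(S^n,S^k)>\dgh(S^{n+1},S^k)$ whenever $n\ge2$ and $k\ge e^{Cn}$.
\end{corollary}

Question~8.7 of~\cite{ABC} asks about distances involving other families, such as projective spaces. Our lower bound uses no symmetry of the smaller space, and we obtain a general asymptotic answer for distances to spheres. Write $\underline{\dim}\,X$ and $\overline{\dim}\,X$ for the lower and upper box dimensions of $X$.

\begin{theorem}\label{thm:box}
Let $X$ be a nonempty compact metric space with $\diam X<\pi$. Then
\[
\limsup_{k\to\infty}\frac{k}{\log k}\Big(\frac\pi2-\dgh(X,S^k)\Big)^2=\max\{\overline{\dim}\,X-2,\,0\}.
\]
The same identity holds with $\liminf$ and $\underline{\dim}\,X$.
\end{theorem}

For example, with the standard metrics of diameter $\frac\pi2$ and $n\ge2$, the limit is $n-2$ for $\R\mathrm P^n$ and $2n-2$ for $\mathbb C\mathrm P^n$.

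Sections~\ref{sec:related} and~\ref{sec:background} describe earlier work and collect standard estimates. Section~\ref{sec:main} deduces the Main Theorem from Theorems~\ref{thm:upper} and~\ref{thm:BU}, which are proved independently in Sections~\ref{sec:upper} and~\ref{sec:BU}. Section~\ref{sec:box} proves Theorem~\ref{thm:box}, and Section~\ref{sec:questions} lists what remains open.

\section{Related work}\label{sec:related}

\subsection*{Distances between spheres}
The first exact values are in~\cite{LMS}. Further cases were settled by Harrison and Jeffs~\cite{HJ} and Rodr\'iguez Mart\'in~\cite{RM}. Kim, Lim, and M\'emoli~\cite{KLM} determined $\dgh(S^n,S^{n+1})$ for all $n$, and bounded other distances using joins of correspondences. The first plateau of the numbers $c_{n,k}$ is described in~\cite{LMW2}.

The closest predecessors of this paper are~\cite{HJ} and~\cite{LMW}. The latter proves
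\[
\Delta_{n,k}\le\sqrt{\tfrac nk}\Big(\tfrac\pi2+\sqrt{\log\tfrac{ek}{n}}\Big)
\]
by applying the isodiametric inequality to preimages of small balls. We keep that reduction and replace the isodiametric inequality by Theorem~\ref{thm:BU}. When $n\ge L$, the term $-2L$ is absorbed by our error term and volume alone suffices for the lower bound. In that range the new part of the Main Theorem is Theorem~\ref{thm:upper}.

\subsection*{Borsuk--Ulam theorems and measure}
Borsuk--Ulam theorems with higher-dimensional targets appear in~\cite{ABF,Crabb}. They produce a set of bounded diameter whose image has the origin in its convex hull. Gromov's waist theorem~\cite{Gromov} combines topology with concentration of measure for targets of lower dimension.

For \emph{linear} functions, bounds of order $\sqrt{\log(2N/k)/k}$ in the setting of Theorem~\ref{thm:BU} are due to B\'ar\'any--F\"uredi, Carl--Pajor, and Gluskin~\cite{BF,CP,Gluskin}. Gluskin's argument uses the Khatri--\v Sid\'ak inequality~\cite{Khatri,Sidak}. We follow his passage from Gaussian space to the sphere, with Proposition~\ref{prop:gauss} as a nonlinear substitute for that inequality. The coverings of B\"or\"oczky and Wintsche~\cite{BW} use $O(k\,t\log t\cdot e^{t^2/2})$ caps of radius $\frac\pi2-t/\sqrt k$ when $2\le t\le k^{1/4}$. Hence Theorem~\ref{thm:BU} is sharp in this range, apart from the power of $t$.

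\subsection*{Sources of the methods}
Lemma~\ref{lem:local} is the standard deformation argument behind equivariant localization~\cite{DH,AB,Witten}. The connection between loop rotation and Clifford algebras comes from the Atiyah--Witten approach to the index theorem~\cite{Atiyah}. Rotating a Gaussian vector to prove concentration is an idea of Maurey and Pisier~\cite{Pisier}. Our passage from averages to point values follows Garsia, Rodemich, and Rumsey~\cite{GRR}.

Collapsing regions of each sphere to points of the other is the method of~\cite{HJ}. We combine it with padded random partitions~\cite{CKR,MN} and the second moment method on trees~\cite{Lyons}. The resulting Gaussian field is a form of Derrida's generalized random energy model~\cite{Derrida}.

\section{Background and notation}\label{sec:background}

Logarithms are natural, and constants in $O(\cdot)$ are absolute. We write $d$ for the metric of any metric space, and $|\cdot|$ for the Euclidean norm or the cardinality of a set. A set is \emph{$a$-separated} if distinct points of it are at distance at least $a$. A function $f$ is \emph{odd} if $f(-x)=-f(x)$.

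\subsection{Background on the Gromov--Hausdorff distance}
A \emph{correspondence} between compact metric spaces $X$ and $X'$ is a relation $R\subseteq X\times X'$ that projects onto both factors. Its \emph{distortion} is
\[
\dis R=\sup_{(x,y),(x',y')\in R}|d(x,x')-d(y,y')|.
\]
We have $2\cdot\dgh(X,X')=\inf_R\dis R$; see~\cite[Theorem~7.3.25]{BBI}. The distortion of a function is that of its graph, and every correspondence contains the graph of a function $X\to X'$. If both diameters are at most $\pi$, then $\dgh(X,X')\le\frac\pi2$.

Since $d(x,x')=\pi-d(x,-x')$ on a sphere, the condition
\begin{equation}\label{eq:criterion}
d(x,-x')+d(y,y')\ge\varepsilon\qquad\text{for all }(x,y),(x',y')\in R
\end{equation}
on a relation $R\subseteq S^k\times X$ says that $d(x,x')-d(y,y')\le\pi-\varepsilon$. It implies $\dis R\le\pi-\varepsilon$ in either of two situations:
\begin{itemize}
\item $\diam X\le\pi-\varepsilon$;
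\item $X=S^n$ and $R=-R$. Here the reverse inequality follows by applying \eqref{eq:criterion} to $(x,y)$ and $(-x',-y')$.
\end{itemize}

Let $N(X,r)$ be the least number of closed $r$-balls that cover $X$. The lower and upper box dimensions are the lower and upper limits of $\log N(X,r)/\log(1/r)$ as $r\to0$. They can be computed along any sequence $r_k\to0$ with $r_{k+1}/r_k\to1$.

\subsection{Background on spherical and Gaussian measure}
Let $\cV_n(a)$ be the normalized volume of an $a$-ball in $S^n$. For $a\le\pi$ it is proportional to $\int_0^a\sin^{n-1}s\,ds$, which gives
\begin{equation}\label{eq:volume}
\frac{\cV_n(b)}{\cV_n(a)}\le\Big(\frac ba\Big)^n\quad(0<a\le b),\qquad\quad
\frac{\cV_n(1)}{\cV_n(a)}\ge(2a)^{-n}\quad(0<a\le1).
\end{equation}
In particular, for $a\le\pi$, an $a$-separated subset of $S^n$ has at most $(2\pi/a)^n$ points, and $N(S^n,a)\le(2\pi/a)^n$.

We use the following standard concentration estimates; see~\cite{Ledoux}. If $x$ is uniform on $S^k$ and $f$ is $1$-Lipschitz with median $\mu$, then L\'evy's isoperimetric inequality and the cap estimate $\cV_k(\frac\pi2-c)\le\frac12\cos^kc$ give
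\begin{equation}\label{eq:levy}
\PP\big(f(x)\ge\mu+c\big)\le\tfrac12e^{-kc^2/2}\qquad(c>0).
\end{equation}
Let $\gamma_m$ be the standard Gaussian measure on $\R^m$. For $a>0$ and $0<\eta<1$,
\begin{equation}\label{eq:norm}
\gamma_m\{|z|\ge\sqrt m+a\}\le e^{-a^2/2},\qquad
\gamma_m\{|z|\le(1-\eta)\sqrt m\}\le e^{-\eta^2m}.
\end{equation}
Finally, put $\Psi(s)=\gamma_1([s,\infty))$. If $\Psi(s)=e^{-a}$ with $a\ge1$, then $s>0$ and
\begin{equation}\label{eq:tail}
2a-\log a-O(1)\le s^2\le2a.
\end{equation}

\section{Proof of the Main Theorem}\label{sec:main}

In this section we assume Theorems~\ref{thm:BU} and~\ref{thm:upper}. The first is used through the following lemma.

\begin{lemma}\label{lem:lower}
Let $X$ be a compact metric space, let $r>0$, and put $t=\sqrt k\,\big(\frac\pi2-\dgh(X,S^k)-r\big)$. If $t>t_1$, then
\[
t^2\le2\log\frac{N(X,r)}{k}+24\log t.
\]
\end{lemma}

\begin{proof}
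Let $t_1\le t'<t$. There is a function $f\colon S^k\to X$ with $\dis f\le\pi-2r-2t'/\sqrt k$. The preimage under $f$ of a closed $r$-ball has diameter at most $\pi-2t'/\sqrt k$. So Theorem~\ref{thm:BU} gives $N(X,r)\ge k\,(t')^{-12}e^{(t')^2/2}$. Let $t'$ increase to $t$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Put
\begin{equation}\label{eq:parameters}
\Lambda=(n-2)L+n\log L,\qquad r=\sqrt{\frac{n}{kL}},\qquad\text{so that}\quad r^{-2}=Le^L.
\end{equation}
If $L$ is bounded, then both $k\Delta_{n,k}^2$ and $\Lambda$ are $O(n)$. We may therefore assume that $L$ is large.

Since $N(S^n,r)\le(2\pi/r)^n$ and $\log k\ge L$, we have $2\log(N(S^n,r)/k)\le\Lambda+4n$. Let $t=\sqrt k(\Delta_{n,k}-r)$. If $t\le t_1$, then $k\Delta_{n,k}^2=O(n)$. Otherwise Lemma~\ref{lem:lower} gives $t^2\le\Lambda+4n+24\log t$. This implies $t^2=O(nL)$, and then $t^2\le\Lambda+O(n+\log L)$. In both cases,
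\[
k\Delta_{n,k}^2=\big(t+\sqrt{n/L}\big)^2\le\Lambda+O(n+\log L).
\]
The reverse inequality follows from Theorem~\ref{thm:upper} if $n\ge3$. It is trivial if $n=2$, because then $\Lambda=2\log L$.
\end{proof}

\begin{remark}\label{rem:onesided}
The lower bound on the distance used only a function $S^k\to S^n$. Hence the Main Theorem also holds with $\dgh(S^n,S^k)$ replaced by $\frac12\inf\{\dis f\mid f\colon S^k\to S^n\}$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:monotone}]
Replacing $n$ by $n+1$ lowers $L$ by at most $1/n$, and so raises $\Lambda$ by at least $L-O(1)$. Thus $k\Delta_{n+1,k}^2-k\Delta_{n,k}^2\ge L-O(n+\log L)$. This is positive when $k\ge e^{Cn}$ and $C$ is large.
\end{proof}

\section{An upper bound on the Gromov--Hausdorff distance $\dgh(S^n,S^k)$}\label{sec:upper}

We will cover $S^k$ by sets $A_y$, indexed by points $y\in S^n$. By \eqref{eq:criterion}, the closer $y$ and $y'$ are, the farther $A_y$ must be from $-A_{y'}$. To arrange this, we group the indices into nested clusters and place all the sets belonging to one cluster in a common cap. Smaller clusters receive smaller caps.

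\subsection{Random caps indexed by a tree}
A \emph{hierarchy} on a finite set $Y$ is a sequence of partitions $\cP_0,\dots,\cP_J$, where $\cP_0$ consists of singletons and each $\cP_j$ refines $\cP_{j+1}$. Cells at different levels are regarded as distinct, even if they are equal as sets. The cells of $\cP_J$ are the \emph{roots}.

\begin{proposition}\label{prop:tree}
Let $k\ge16$ and $0<\eta<1$. Let $\Sigma\subseteq S^k$ be the unit sphere of a linear subspace of dimension at most $k/16$. Consider a hierarchy on $Y$ in which each cell of $\cP_j$ has at most $m_j$ points, with $m_0=1$. Suppose that $s_0,\dots,s_J>0$ and
\begin{gather*}
\Psi(s_j)\ge\frac{m_j}{m_{j+1}}\quad(j<J),\qquad
\Psi(s_J)\ge\frac{3(J+1)\,m_J\,k\log k}{|Y|},\\
\big((J+1)|Y|\big)^2\le e^{\eta^2k/16}.
\end{gather*}
Put $t_j=(s_j^2+\dots+s_J^2)^{1/2}$ and $\tau_j=(1-\eta)t_j/\sqrt k-1/k$. Then there are a cover $(A_y)_{y\in Y}$ of $S^k$ and a point $e_Q\in S^k$ for each cell $Q$, such that:
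\begin{enumerate}
\item if $y\in Q\in\cP_j$ and $x\in A_y$, then $\langle x,e_Q\rangle\ge\tau_j$;
\item the points $\pm e_Q$, for $Q\in\cP_J$, are at distance at least $\frac12$ from each other and from $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Give each cell $Q$ an independent standard Gaussian vector $\xi_Q\in\R^{k+1}$. Fix $x\in S^k$. Call $Q\in\cP_j$ \emph{open} if $\langle x,\xi_Q\rangle\ge s_j$, and call $y\in Y$ \emph{good for $x$} if all $J+1$ cells containing it are open. Cells are open independently, with probability $\Psi(s_j)$ at level $j$.

Condition on a root $Q$ being open, and let $Z$ count its good points. Put $q_j=\Psi(s_0)\cdots\Psi(s_{j-1})$, with $q_0=1$. By hypothesis, $m_jq_j$ is nondecreasing in $j$. We have $\EE Z=|Q|q_J$. Sorting pairs of points by the lowest level at which they share a cell gives
\[
\EE Z^2\le\EE Z\cdot\sum_{j=0}^Jm_jq_j\le\EE Z\cdot(J+1)m_Jq_J.
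\]
Hence $\PP(Z>0)\ge(\EE Z)^2/\EE Z^2\ge|Q|/((J+1)m_J)$. Different roots are independent. So the probability that no point of $Y$ is good for $x$ is at most
\[
\exp\Big(-\frac{\Psi(s_J)|Y|}{(J+1)m_J}\Big)\le k^{-3k}.
\]
Fix a $\frac1k$-net of $S^k$ with at most $(2\pi k)^k\le k^{2k}$ points. Let $A_y$ be the union of the closed $\frac1k$-balls about those net points for which $y$ is good. These sets cover $S^k$ with probability at least $1-k^{-k}$.

For $Q\in\cP_j$, let $Q=Q_j\subseteq\dots\subseteq Q_J$ be the cells above it, and put
\[
g_Q=\frac1{t_j}\sum_{i=j}^Js_i\,\xi_{Q_i},\qquad e_Q=\frac{g_Q}{|g_Q|}.
\]
The vector $g_Q$ is standard Gaussian, and $\langle x,g_Q\rangle\ge t_j$ whenever some $y\in Q$ is good for $x$. The hypotheses imply $|Y|\ge k$, so $e^{-\eta^2k/16}\le k^{-2}$ and $\eta\ge1/k$. By \eqref{eq:norm}, the event $|g_Q|>(1+\eta)\sqrt k$ has probability at most $e^{-\eta^2k/8}$. There are at most $(J+1)|Y|$ cells, so with probability at least $1-k^{-2}$ none of these events occurs. In that case (1) holds.

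The vectors $e_Q$ of the roots are independent and uniform. The norm of the projection of a uniform unit vector to a fixed subspace of dimension at most $k/16$ has median at most $8^{-1/2}$, by Markov's inequality. Since $8^{-1/2}+\frac12<\cos\frac12$, inequality \eqref{eq:levy} shows that the vector is within distance $\frac12$ of the unit sphere of that subspace with probability at most $e^{-k/8}$. Apply this to $\Sigma$ and to the lines spanned by the other root vectors. Then (2) fails with probability at most $|Y|^2e^{-k/8}\le k^{-2}$. The three failure probabilities sum to less than one.
\end{proof}

\subsection{Nested clusters in the smaller sphere}
For the rest of this section, $n\ge3$, the number $L$ is larger than a suitable absolute constant, and $r$ and $\Lambda$ are as in \eqref{eq:parameters}. Let $J$ be the least integer with $2^J\ge\log L$. Define
\[
m_0=1,\quad m_j=\exp(2^jn)\ \ (1\le j\le J),\qquad
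\delta_j=2^{j+3}r\ \ (0\le j<J),\quad\delta_J=8Lr.
\]
Note that $2^J<2\log L$, so the $\delta_j$ increase with $j$.

\begin{lemma}\label{lem:clusters}
There is a finite set $Y$, contained in a closed ball of radius $1$ in $S^n$, with
\[
2\log|Y|=n(L+\log L)+O(n),
\]
and a hierarchy on $Y$ such that cells of $\cP_j$ have at most $m_j$ points and distinct cells of $\cP_j$ are at distance at least $\delta_j$.
\end{lemma}

\begin{proof}
Let $Y'$ be a maximal $8r$-separated subset of the ball. By \eqref{eq:volume}, $(16r)^{-n}\le|Y'|\le r^{-n}$.

For $1\le j\le J$, put $\rho_j=r\exp(2^j)$ and draw an infinite sequence of independent uniform points of $S^n$, independently for different $j$. The \emph{$j$-center} of $y\in Y'$ is the first point of the $j$th sequence within distance $\rho_j+\delta_j$ of $y$. Keep $y$ if, for every $j$, its $j$-center is within distance $\rho_j$. By \eqref{eq:volume}, this happens with probability
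\[
\prod_{j=1}^J\frac{\cV_n(\rho_j)}{\cV_n(\rho_j+\delta_j)}\ge\exp\Big(-n\sum_{j=1}^J\frac{\delta_j}{\rho_j}\Big)\ge e^{-11n},
\]
because $\sum_j\delta_j/\rho_j\le8+8\sum_{j\ge1}2^je^{-2^j}<11$. Fix an outcome in which the set $Y$ of kept points has $|Y|\ge e^{-11n}|Y'|$.

For $j\ge1$, put two points of $Y$ in the same cell of $\cP_j$ if their $i$-centers agree for all $i\ge j$. Such a cell is $8r$-separated and lies in a $\rho_j$-ball, so it has at most $(1+\rho_j/(4r))^n\le m_j$ points. Suppose that $y,y'\in Y$ have different $i$-centers, and that the center of $y$ comes first in the sequence. This center is within $\rho_i$ of $y$ and farther than $\rho_i+\delta_i$ from $y'$. Hence $d(y,y')>\delta_i$. This proves the separation for $j\ge1$, and for $j=0$ it holds by the choice of $Y'$.
\end{proof}

\subsection{The correspondence}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take the hierarchy from Lemma~\ref{lem:clusters}.

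\smallskip\noindent\textbf{Choosing the caps.}
Define $s_j$ by $\Psi(s_j)=e^{-a_j}$, where
\[
a_j=\log\frac{m_{j+1}}{m_j}\quad(j<J),\qquad a_J=\log\frac{|Y|}{3(J+1)\,m_J\,k\log k}.
\]
Since $\log k=L+\log n$, we have $2\sum_{j=0}^Ja_j=\Lambda+O(n+\log L)$. Also $\log m_J<2n\log L$ and $n-2\ge n/3$. For large $L$ it follows that every $a_j\ge1$, and by \eqref{eq:tail} that $s_J^2\ge nL/4$. Since $J=O(\log\log L)$,
\[
\sum_{j=0}^J(1+\log a_j)=O\big(J\log n+J^2+\log(nL)\big)=O(n+\log L).
\]
Hence \eqref{eq:tail} gives $t_0^2=\Lambda+O(n+\log L)$, and in particular $t_0\le2\sqrt{nL}$.

Apply Proposition~\ref{prop:tree} with $\eta=1/L$ and with $\Sigma$ the standard copy of $S^n$ in $S^k$. Its last hypothesis holds because $\log((J+1)|Y|)=O(nL)$, whereas $\eta^2k=ne^L/L^2$. Put $\tau=\tau_0$ and $\varepsilon=2\tau$. Then $\tau\ge\tau_J>0$, and
\[
k\tau^2=\big((1-1/L)t_0-k^{-1/2}\big)^2\ge\Lambda-O(n+\log L),\qquad\varepsilon\le4Lr<\tfrac13.
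\]
For $1\le j\le J$, the upper bound in \eqref{eq:tail} gives
\[
t_0-t_j\le\frac{t_0^2-t_j^2}{2s_J}\le\frac{2\log m_j}{\sqrt{nL}}=2^{j+1}r\sqrt k.
\]
Therefore
\begin{equation}\label{eq:tradeoff}
2\tau_j+\delta_{j-1}\ge\varepsilon\qquad(1\le j\le J).
\end{equation}

\smallskip\noindent\textbf{Defining the relation.}
Reflect the construction by setting $A_{-y}=-A_y$ and $e_{-Q}=-e_Q$. Call the sets $\pm Q$, for $Q\in\cP_J$, \emph{signed roots}. We have $d(Y,-Y)\ge\pi-2>3\varepsilon$ and $\delta_J\ge2\varepsilon$, so distinct signed roots are at distance at least $2\varepsilon$. Hence the following odd function $h\colon S^n\to S^k$ is well defined:
\[
h(z)=\begin{cases}e_Q&\text{if }d(z,Q)<\varepsilon\text{ for a signed root }Q,\\ z\in\Sigma&\text{if there is no such }Q.\end{cases}
\]
Set
\[
R=\{(x,y)\mid y\in Y\cup(-Y),\ x\in A_y\}\ \cup\ \{(h(z),z)\mid z\in S^n\}.
\]
This is a correspondence, and $R=-R$.

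\smallskip\noindent\textbf{Estimating the distortion.}
It suffices to check \eqref{eq:criterion} for $(x,y),(x',y')\in R$ with $d(y,y')<\varepsilon$.

\emph{Case 1: both pairs belong to the first set.} Then $y$ and $y'$ lie in the same signed root, and by symmetry we may assume that they lie in $Y$. Let $Q\in\cP_j$ be their lowest common cell. Proposition~\ref{prop:tree}(1) gives
\[
d(x,-x')\ge|x+x'|\ge\langle x+x',e_Q\rangle\ge2\tau_j.
\]
If $j=0$, this equals $\varepsilon$. If $j\ge1$, then $d(y,y')\ge\delta_{j-1}$, and \eqref{eq:tradeoff} applies.

\emph{Case 2: $(x,y)$ belongs to the first set and $x'=h(y')$.} Let $Q$ be the signed root containing $y$. Then $x'=e_Q$, so $\langle x,x'\rangle\ge\tau_J>0$. Thus $d(x,-x')>\frac\pi2$.

\emph{Case 3: $x=h(y)$ and $x'=h(y')$.} If both points lie in $\Sigma$, then $d(x,-x')>\pi-\varepsilon$. If exactly one does, then $d(x,-x')\ge\frac12$ by Proposition~\ref{prop:tree}(2). Otherwise $x=e_Q$ and $x'=e_{Q'}$ with $d(Q,Q')<3\varepsilon$. Then $Q'\ne-Q$, and again $d(x,-x')\ge\frac12$.

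Hence $\dis R\le\pi-2\tau$.
\end{proof}

\section{The Lipschitz Borsuk--Ulam theorem}\label{sec:BU}

We deduce Theorem~\ref{thm:BU} from a dimension-free Gaussian estimate. The notation of Section~\ref{sec:upper} is not used here.

\begin{proposition}\label{prop:gauss}
If $t$ exceeds a suitable absolute constant, and $f_1,\dots,f_N\colon\R^m\to\R$ are odd and $1$-Lipschitz, then
\[
\gamma_m\{z\mid|f_i(z)|\le t\text{ for all }i\}\ge\exp\big(-Nt^7e^{-t^2/2}\big).
\]
\end{proposition}

We need this when $Ne^{-t^2/2}$ is large, so that a union bound says nothing. The plan is to place the Gaussian vector on a random loop satisfying $x(\theta+\pi)=-x(\theta)$, which makes the antipodal symmetry part of a circle action. Localization for this action gives a family of random variables with expectation exactly one. We choose one that is negligible unless all the constraints hold, and bound it pointwise by a product with one factor for each constraint.

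\subsection{Gaussian loops and localization}
Fix an integer $K\ge2$. In all sums, $\ell$ runs over the positive odd integers less than $K$. Let $E$ be the Euclidean space with coordinates $p_\ell,q_\ell\in\R^m$. Unless stated otherwise, $\PP$ and $\EE$ refer to the standard Gaussian measure on $E$. For $\theta\in\R/2\pi\mathbb Z$, define the linear map $x(\theta)\colon E\to\R^m$ by
\[
x(\theta)=\sum_\ell a_\ell\,(p_\ell\cos\ell\theta+q_\ell\sin\ell\theta),\qquad
a_\ell=\frac{\sqrt8}{\pi\ell}\Big(1-\frac\ell K\Big).
\]
Then $x(\theta+\pi)=-x(\theta)$. The vector $x(0)$ is centered Gaussian with covariance $(\sum a_\ell^2)I$, and $\sum a_\ell^2\to1$ as $K\to\infty$.

Let $R_\theta$ be the orthogonal circle action on $E$ with $x(\varphi)\circ R_\theta=x(\varphi+\theta)$. Its generating vector field $V$ satisfies $Vp_\ell=\ell q_\ell$ and $Vq_\ell=-\ell p_\ell$. In this section $d$ applied to a function or form is the exterior derivative. Put
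\[
\lambda=\sum_\ell\frac{\langle q_\ell,dp_\ell\rangle-\langle p_\ell,dq_\ell\rangle}{2\ell},\qquad
\omega=d\lambda=\sum_\ell\sum_{i=1}^m\frac{dq_{\ell,i}\wedge dp_{\ell,i}}{\ell}.
\]
The form $\lambda$ is invariant, and $\lambda(V)=\frac12\sum_\ell(|p_\ell|^2+|q_\ell|^2)$. Define a linear functional $\cW$ on the exterior algebra of $E^*$ by
\[
(\beta\wedge e^\omega)_{\mathrm{top}}=\cW(\beta)\,(e^\omega)_{\mathrm{top}},
\]
where the subscript denotes the component of top degree. We apply $\cW$ to differential forms pointwise.

\begin{lemma}\label{lem:local}
Let $\alpha$ be a smooth invariant $1$-form on $E$ whose coefficients and their first derivatives are bounded. Then
\[
\EE\big[e^{-\alpha(V)}\,\cW(e^{d\alpha})\big]=1.
\]
\end{lemma}

\begin{proof}
The operator $D=d-\iota_V$ is an odd derivation, and $D^2=0$ on invariant forms by Cartan's formula. Hence
\[
\frac{\partial}{\partial s}e^{D(\lambda+s\alpha)}=D\big(\alpha\wedge e^{D(\lambda+s\alpha)}\big).
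\]
The top component on the right is the exterior derivative of a form with Gaussian decay, so its integral vanishes. Thus
\[
\int_Ee^{D(\lambda+s\alpha)}=\int_Ee^{-\lambda(V)}e^{-s\alpha(V)}\,\cW(e^{s\,d\alpha})\,(e^\omega)_{\mathrm{top}}
\]
does not depend on $s$. Divide the value at $s=1$ by the value at $s=0$.
\end{proof}

\subsection{A Pfaffian bound}
The coefficients $a_\ell$ were chosen for the next lemma. Its constant is what produces the exponent $t^2/2$, and hence the leading coefficient of the Main Theorem.

For $v\in\R^m$, let $\zeta_{\theta,v}=\langle v,dx(\theta)\rangle\in E^*$. Let $\cK$ be the closed convex hull of the $2$-forms
\[
\tfrac\pi2\,\zeta_{\theta,v}\wedge\zeta_{\varphi,w}\qquad(\theta,\varphi\in\R/2\pi\mathbb Z,\ |v|,|w|\le1).
\]
Note that $\cK=-\cK$.

\begin{lemma}\label{lem:pfaffian}
If $\beta_1,\dots,\beta_r\in\cK$, then $|\cW(\beta_1\wedge\dots\wedge\beta_r)|\le1$.
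\end{lemma}

\begin{proof}
By multilinearity, it suffices to show that $|\cW(\zeta_1\wedge\dots\wedge\zeta_{2r})|\le(2/\pi)^r$ for $\zeta_i=\zeta_{\theta_i,v_i}$ with $|v_i|\le1$. For arbitrary covectors,
\[
\cW(\zeta_1\wedge\dots\wedge\zeta_{2r})=\Pf\big(\cW(\zeta_i\wedge\zeta_j)\big)_{i,j}.
\]
Indeed, both sides are alternating and multilinear, and they agree on coordinate covectors. Since $\cW(dq_{\ell,i}\wedge dp_{\ell,i})=\ell$, in our case
\[
\cW(\zeta_i\wedge\zeta_j)=\langle v_i,v_j\rangle\sum_\ell\ell a_\ell^2\sin\ell(\theta_i-\theta_j).
\]

The square wave $S(\theta)=\operatorname{sgn}\sin\theta$ has sine coefficient $\frac4{\pi j}$ at each odd frequency $j$, and no other Fourier terms. Let $\eta_1,\dots,\eta_{2r}$ be independent random angles with the Fej\'er density, whose Fourier coefficients are $\max\{1-|j|/K,0\}$. Put $\psi_i=\theta_i+\eta_i$. For $i\ne j$ the last display becomes
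\[
\cW(\zeta_i\wedge\zeta_j)=\tfrac2\pi\,\langle v_i,v_j\rangle\,\EE_\eta\,S(\psi_i-\psi_j).
\]
Each monomial of a Pfaffian uses each index exactly once. So independence gives
\[
\cW(\zeta_1\wedge\dots\wedge\zeta_{2r})=\big(\tfrac2\pi\big)^r\,\EE_\eta\Pf\big(S(\psi_i-\psi_j)\langle v_i,v_j\rangle\big)_{i,j}.
\]

We claim that the last Pfaffian has absolute value at most one almost surely. Replacing $(\psi_i,v_i)$ by $(\psi_i-\pi,-v_i)$ leaves the matrix unchanged, and permuting the indices changes only the sign of the Pfaffian. We may therefore assume that $\pi>\psi_1>\dots>\psi_{2r}\ge0$. The entries above the diagonal are then $\langle v_i,v_j\rangle$.

On the Euclidean exterior algebra of $\R^m$, let $c(v)=v\wedge{}+\iota_v$. This operator is symmetric with square $|v|^2$, so it has norm $|v|$. Consider
\[
\big\langle1,\,c(v_1)\cdots c(v_{2r})\,1\big\rangle.
\]
Here $c(v_1)$ can be replaced by $\iota_{v_1}$. Move it to the right, using $\iota_vc(w)+c(w)\iota_v=\langle v,w\rangle$ and $\iota_v1=0$. This gives the expansion of our Pfaffian along its first row, so by induction the displayed number equals the Pfaffian. Its absolute value is at most $\prod_i|v_i|\le1$.
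\end{proof}

\subsection{Imposing many constraints at once}
For a function $F$ on $E$, write $F_\theta=F\circ R_\theta$, and let $\av$ denote the average over $\theta\in\R/2\pi\mathbb Z$. Call a smooth function $F$ \emph{admissible} if there is a smooth function $G$ on $E$ such that:
\begin{itemize}
\item $F$, $G$, and their derivatives of each order are bounded;
\item $VG=F$;
\item $dF_\theta\wedge dG_\varphi\in\cK$ at every point, for all $\theta$ and $\varphi$.
\end{itemize}

Let $u$ be the even convex function with $u(0)=u'(0)=0$ and $u''(s)=e^{s^2/2}$. Comparing derivatives shows that
\begin{equation}\label{eq:u}
su'(s)-u''(s)=u(s)-1,\qquad|u'(s)|\le|s|\,(1+u(s)).
\end{equation}

\begin{lemma}\label{lem:constraints}
Let $F^1,\dots,F^N$ be admissible, with $|F^i|\le M_i$ and $M_i\ge1$. Put $U_i=\av u(F^i_\theta)$. For any $T_1,\dots,T_N\ge4$,
\[
\PP(U_i\le T_i\text{ for all }i)\ge\exp\Big(-140\sum_{i=1}^N\frac{\log(eM_i)}{T_i}\Big).
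\]
\end{lemma}

\begin{proof}
We first build a $1$-form for each $i$, omitting the index. Fix a smooth nonincreasing function $\chi$ with $|\chi'|\le3$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[1,\infty)$. For $0<\delta\le1$, put
\[
B=140\log(eM),\qquad b(s)=\frac{B}{T\,(\chi(s/T)+\delta)}.
\]
Then $0\le b'\le3b^2/B$. Define the invariant $1$-forms
\[
\beta=\av\big(u'(F_\theta)\,dG_\theta\big),\qquad\alpha=b(U)\,\beta.
\]
We have
\[
\alpha(V)=b(U)\av\big(F_\theta u'(F_\theta)\big),\qquad
d\alpha=b'(U)\,dU\wedge\beta+b(U)\,d\beta.
\]
By admissibility and the convexity and symmetry of $\cK$, at every point
\[
dU\wedge\beta\in\big(\av|u'(F_\theta)|\big)^2\,\cK,\qquad d\beta\in\big(\av u''(F_\theta)\big)\,\cK.
\]
By \eqref{eq:u}, $\av|u'(F_\theta)|\le M(1+U)$.

Now restore the indices. Since $dU_i\wedge\beta_i$ has square zero and $2$-forms commute,
\[
e^{\sum_id\alpha_i}=\bigwedge_i\big(1+b_i'(U_i)\,dU_i\wedge\beta_i\big)\wedge e^{b_i(U_i)\,d\beta_i}.
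\]
Expand this product and apply Lemma~\ref{lem:pfaffian} to every term. This gives
\[
\big|\cW\big(e^{\sum_id\alpha_i}\big)\big|\le\prod_i\big(1+b_i'(U_i)M_i^2(1+U_i)^2\big)\exp\big(b_i(U_i)\av u''(F^i_\theta)\big).
\]
Apply Lemma~\ref{lem:local} to $\sum_i\alpha_i$, and use the identity in \eqref{eq:u}. We obtain
\begin{equation}\label{eq:weights}
1\le\EE\prod_iw_i(U_i),\qquad w_i(s)=\big(1+b_i'(s)M_i^2(1+s)^2\big)\,e^{-b_i(s)(s-1)}.
\end{equation}

We bound each weight on three intervals, again omitting the index.
\begin{itemize}
\item If $0\le s\le T/2$, then $b'(s)=0$ and $b(s)\le B/T$. So $w(s)\le e^{B/T}$.
\item If $T/2\le s\le T$, put $y=Tb(s)$, so that $y\ge B/2=70(1+\log M)$. Since $s-1\ge T/4$, $1+s\le2T$, and $B\ge12$,
\[
w(s)\le(1+M^2y^2)e^{-y/4}\le M^2(1+y^2)e^{-y/4}\le1.
\]
The last step uses $M^2\le e^{y/8}$ and $1+y^2\le e^{y/8}$.
\item If $s\ge T$, then $b'(s)=0$ and $b(s)=B/(T\delta)$. So $w(s)\le e^{-1/\delta}$.
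\end{itemize}
Therefore \eqref{eq:weights} implies
\[
1\le\exp\Big(\sum_i\frac{B_i}{T_i}\Big)\Big(\PP(U_i\le T_i\text{ for all }i)+e^{-1/\delta}\Big).
\]
Let $\delta\to0$.
\end{proof}

\subsection{From averages along a loop to values at a point}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Let $s$ be the larger solution of $s+6/s=t$. We may assume that $s$ is large. Truncate each $f_i$ to $[-s-1,s+1]$, and convolve with an even smooth probability density supported in the ball of radius $1/s$. The resulting function $f$ is odd and $1$-Lipschitz, satisfies $|f|\le s+1$, and has bounded derivatives of every order. Wherever $|f|\le s+5/s$, the truncated function has absolute value at most $t<s+1$, and so $|f_i|\le t$.

\smallskip\noindent\textbf{Admissible functions.}
For each of these $N$ functions $f$, write $\phi(\theta)=f(x(\theta))$. At each point of $E$, the differential of $\phi(\theta)$ is $\zeta_{\theta,v}$, with $v=\nabla f(x(\theta))$ of norm at most one. Put
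\[
F=\phi(0),\qquad G=-\frac12\int_0^\pi\phi(\theta)\,d\theta.
\]
Because $f$ is odd, $VG=\frac12(\phi(0)-\phi(\pi))=F$. The integral defining $G$ has total weight $\frac\pi2$, so $F$ is admissible. Next, for $h_j=2^{-j}\pi$, put
\[
F^{(j)}=2^{j/2-1}\big(\phi(h_j)-\phi(0)\big),\qquad G^{(j)}=2^{j/2-1}\int_0^{h_j}\phi(\theta)\,d\theta.
\]
Then $VG^{(j)}=F^{(j)}$, and the product of the total weights is $2^{j-2}\cdot2h_j=\frac\pi2$. So $F^{(j)}$ is admissible, and $|F^{(j)}|\le2^{j/2}(s+1)$.

\smallskip\noindent\textbf{The event.}
Choose $J$ with $s^4\le2^J<2s^4$, and put $T=2^{-J}u(s)$. We have
\[
u(s)=\int_0^s(s-a)e^{a^2/2}\,da\ge\frac{e^{s^2/2}}{2e\,s^2},
\]
by restricting the integral to $[s-1/s,s]$. In particular $T\ge4$. Let $\Omega$ be the event that, for each of the $N$ functions $f$,
\begin{equation}\label{eq:event}
\av u(F_\theta)\le T\qquad\text{and}\qquad\av u\big(F^{(J+i)}_\theta\big)\le2^iT\quad\text{for all }i\ge1.
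\end{equation}
Apply Lemma~\ref{lem:constraints} to finitely many of these constraints, and pass to the decreasing intersection. Since $\sum_{i\ge0}2^{-i}(i+\log s)=O(\log s)$ and $s^2\ge t^2-13$, for large $t$ we get
\begin{equation}\label{eq:probability}
\PP(\Omega)\ge\exp\big(-O(N\log s/T)\big)\ge\exp\big(-Nt^7e^{-t^2/2}\big).
\end{equation}

\smallskip\noindent\textbf{Chaining.}
We show that $|\phi(0)|\le s+5/s$ on $\Omega$. Let $\mu_j$ be the average of $\phi$ over $[0,h_j]$. Then $\mu_j\to\phi(0)$, and
\[
\mu_{j-1}-\mu_j=2^{-j/2}\cdot\frac1{h_j}\int_0^{h_j}F^{(j)}_\theta\,d\theta.
\]
The integrands in \eqref{eq:event} are nonnegative and $\pi$-periodic. So their averages over $[0,h_j]$ are at most $2^j$ times their averages over the circle. By Jensen's inequality, with $j=J+i$,
\[
u(\mu_J)\le u(s),\qquad u\big(2^{j/2}(\mu_{j-1}-\mu_j)\big)\le4^iu(s).
\]
Comparing second derivatives gives $u(a+2)\ge4u(a)$ for $a\ge0$. Hence $|\mu_J|\le s$ and $|\mu_{j-1}-\mu_j|\le2^{-j/2}(s+2i)$. For $s\ge7$ we conclude that
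\[
|\phi(0)|\le s+\frac1{s^2}\sum_{i\ge1}2^{-i/2}(s+2i)\le s+\frac5s.
\]

Thus $x(0)$ lies in the closed set $\{z\mid|f_i(z)|\le t\text{ for all }i\}$ with probability at least the right side of \eqref{eq:probability}. This bound is independent of $K$. As $K\to\infty$, the law of $x(0)$ converges weakly to $\gamma_m$, and the proposition follows.
\end{proof}

\subsection{Returning to the sphere}

\begin{proof}[Proof of Theorem~\ref{thm:BU}]
Put $c=t/\sqrt k$, and suppose that $\max_i|f_i(x)|\ge c$ for every $x\in S^k$. We must show that $N\ge k\,t^{-12}e^{t^2/2}$. An odd function has median zero, so \eqref{eq:levy} gives $N\ge e^{t^2/2}$. This suffices if $t^4>k$.

Assume that $t^4\le k$, so that $c\le1/t$. Put $\rho=(1-t^{-2})\sqrt{k+1}$ and
\[
C_i=\{ax\mid a\ge\rho,\ x\in S^k,\ f_i(x)\ge c\}\subseteq\R^{k+1}.
\]
Discard the empty $C_i$. The sets $\pm C_i$ cover $\{|z|\ge\rho\}$. If $f_i(x),f_i(x')\ge c$, then $x$ and $-x'$ are at geodesic distance at least $2c$. Therefore, for $a,a'\ge\rho$,
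\[
|ax+a'x'|^2=(a-a')^2+aa'|x+x'|^2\ge4\rho^2\sin^2c.
\]
The function $g_i(z)=\frac12\big(\dist(-z,C_i)-\dist(z,C_i)\big)$ is odd and $1$-Lipschitz on $\R^{k+1}$. On $C_i$ it is at least
\[
\rho\sin c\ge t\,(1-t^{-2})\big(1-\tfrac16t^{-2}\big)>t-\tfrac2t=:s.
\]
Hence $\{z\mid|g_i(z)|\le s\text{ for all }i\}\subseteq\{|z|<\rho\}$. Proposition~\ref{prop:gauss} and \eqref{eq:norm} now give
\[
Ns^7e^{-s^2/2}\ge k\,t^{-4}.
\]
Since $s\le t$ and $s^2\ge t^2-4$, we obtain $N\ge e^{-2}k\,t^{-11}e^{t^2/2}$. This proves the first assertion for large $t$.

For the second, let $A_1,\dots,A_N$ be nonempty sets of diameter at most $\pi-2c$ that cover $S^k$. With geodesic distances, the function $f_i(x)=\frac12\big(\dist(-x,A_i)-\dist(x,A_i)\big)$ is odd, $1$-Lipschitz, and at least $c$ on $A_i$. Apply the first assertion.
\end{proof}

\section{Distances from other spaces to spheres}\label{sec:box}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
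Write $\Delta_k=\frac\pi2-\dgh(X,S^k)$, which is nonnegative. Fix $a>2$.

First suppose that $N(X,k^{-1/2})\le k^{a/2}$. This holds for all large $k$ if $a>\overline{\dim}\,X$, and for infinitely many $k$ if $a>\underline{\dim}\,X$. Along these $k$, Lemma~\ref{lem:lower} with $r=k^{-1/2}$ gives
\[
k\Delta_k^2\le(a-2+o(1))\log k.
\]

Next put $r_k=k^{-1/2}\log k$, and suppose that $X$ contains an $r_k$-separated set $Y$ with $\lceil k^{a/2}\rceil$ points. This holds for all large $k$ if $a<\underline{\dim}\,X$, and for infinitely many $k$ if $a<\overline{\dim}\,X$. Apply Proposition~\ref{prop:tree} with $J=0$, $\eta=1/\log k$, $\Sigma=\{\pm p\}$ for some $p\in S^k$, and $\Psi(s_0)=3k\log k/|Y|$. By \eqref{eq:tail},
\[
k\tau_0^2=(a-2+o(1))\log k.
\]
Put $\varepsilon=2\tau_0$. For large $k$ we have $\varepsilon<\min\{\frac12r_k,\ \pi-\diam X,\ \frac12\}$. Define $h\colon X\to S^k$ by $h(z)=e_{\{y\}}$ if $d(z,y)<\varepsilon$ for some $y\in Y$, and by $h(z)=p$ otherwise. Consider the correspondence
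\[
R=\{(x,y)\mid y\in Y,\ x\in A_y\}\cup\{(h(z),z)\mid z\in X\}.
\]
Take $(x,y),(x',y')\in R$ with $d(y,y')<\varepsilon$. If both pairs belong to the first set, then $y=y'$ and $d(x,-x')\ge2\tau_0$. If one belongs to each set, then $\langle x,x'\rangle>0$. If both belong to the second, then $d(x,-x')\ge\frac12$. So \eqref{eq:criterion} holds, and $\Delta_k\ge\tau_0$.

Letting $a$ approach the relevant dimension in these two bounds, or approach $2$ when that dimension is at most $2$, proves both identities.
\end{proof}

\section{Conclusion and Questions}\label{sec:questions}

For spheres of very different dimensions, the Gromov--Hausdorff distance is governed by the product of a topological obstruction and a volumetric one. Our results are asymptotic: they give no new exact values, and they leave the following questions open.

\begin{question}
When $n\ge L$, the Main Theorem shows that $\frac kn\Delta_{n,k}^2-L-\log L$ is bounded. Does it converge as $L\to\infty$ and $n/L\to\infty$? If so, what is the limit?
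\end{question}

\begin{question}
What is the best power of $t$ in Theorem~\ref{thm:BU}? An answer would be a step toward the coefficient of $\log\log k$ in $k\Delta_{n,k}^2$ for fixed $n$.
\end{question}

\begin{question}
The leading term vanishes at $n=2$. Does $\sqrt k\,\Delta_{2,k}$ converge? This is closely related to the question in~\cite{LMW} of whether $2\cdot\dgh(S^2,S^k)$ ever exceeds $c_{2,k}$.
\end{question}

\begin{question}
Is $2\cdot\dgh(S^n,S^k)=\inf\{\dis f\mid f\colon S^k\to S^n\}$ for all $n<k$? By Remark~\ref{rem:onesided}, the two sides agree to the precision of the Main Theorem. Equality would imply monotonicity in both dimensions.
\end{question}

\begin{thebibliography}{99}

\bibitem{ABC} H.~Adams, J.~Bush, N.~Clause, F.~Frick, M.~G\'omez, M.~Harrison, R.~A.~Jeffs, E.~Lagoda, S.~Lim, F.~M\'emoli, M.~Moy, N.~Sadovek, M.~Superdock, D.~Vargas-Rosario, Q.~Wang, and L.~Zhou. Gromov--Hausdorff distances, Borsuk--Ulam theorems, and Vietoris--Rips complexes. arXiv:2301.00246.

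\bibitem{ABF} H.~Adams, J.~Bush, and F.~Frick. The topology of projective codes and the distribution of zeros of odd maps. arXiv:2106.14677.

\bibitem{Atiyah} M.~F.~Atiyah. Circular symmetry and stationary-phase approximation. \emph{Ast\'erisque} 131 (1985).

\bibitem{AB} M.~F.~Atiyah and R.~Bott. The moment map and equivariant cohomology. \emph{Topology} 23 (1984).

\bibitem{BF} I.~B\'ar\'any and Z.~F\"uredi. Approximation of the sphere by polytopes having few vertices. \emph{Proc. Amer. Math. Soc.} 102 (1988).

\bibitem{BW} K.~B\"or\"oczky, Jr. and G.~Wintsche. Covering the sphere by equal spherical balls. In \emph{Discrete and Computational Geometry: The Goodman--Pollack Festschrift}. Springer, 2003.

\bibitem{BBI} D.~Burago, Y.~Burago, and S.~Ivanov. \emph{A Course in Metric Geometry}. Amer. Math. Soc., 2001.

\bibitem{CKR} G.~Calinescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the $0$-extension problem. \emph{SIAM J. Comput.} 34 (2005).

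\bibitem{CP} B.~Carl and A.~Pajor. Gelfand numbers of operators with values in a Hilbert space. \emph{Invent. Math.} 94 (1988).

\bibitem{Crabb} M.~C.~Crabb. On Borsuk--Ulam theorems and convex sets. arXiv:2108.10705.

\bibitem{Derrida} B.~Derrida. A generalization of the random energy model which includes correlations between energies. \emph{J. Physique Lett.} 46 (1985).

\bibitem{DH} J.~J.~Duistermaat and G.~J.~Heckman. On the variation in the cohomology of the symplectic form of the reduced phase space. \emph{Invent. Math.} 69 (1982).

\bibitem{GRR} A.~M.~Garsia, E.~Rodemich, and H.~Rumsey, Jr. A real variable lemma and the continuity of paths of some Gaussian processes. \emph{Indiana Univ. Math. J.} 20 (1970).

\bibitem{Gluskin} E.~D.~Gluskin. Extremal properties of orthogonal parallelepipeds and their applications to the geometry of Banach spaces. \emph{Math. USSR-Sb.} 64 (1989).

\bibitem{Gromov} M.~Gromov. Isoperimetry of waists and concentration of maps. \emph{Geom. Funct. Anal.} 13 (2003).

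\bibitem{HJ} M.~Harrison and R.~A.~Jeffs. Quantitative upper bounds on the Gromov--Hausdorff distance between spheres. arXiv:2309.11237.

\bibitem{Khatri} C.~G.~Khatri. On certain inequalities for normal distributions and their applications to simultaneous confidence bounds. \emph{Ann. Math. Statist.} 38 (1967).

\bibitem{KLM} D.~Kim, S.~Lim, and F.~M\'emoli. The Gromov--Hausdorff distance between consecutive spheres. arXiv:2608.13264.

\bibitem{Ledoux} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. Amer. Math. Soc., 2001.

\bibitem{LMS} S.~Lim, F.~M\'emoli, and Z.~Smith. The Gromov--Hausdorff distance between spheres. \emph{Geom. Topol.} 27 (2023).

\bibitem{LMW} S.~Lim, F.~M\'emoli, and Q.~Wang. Gromov--Hausdorff distances between spheres: asymptotics and Vietoris--Rips coindex bounds. arXiv:2609.07778.

\bibitem{LMW2} S.~Lim, F.~M\'emoli, and Q.~Wang. The first plateau for the Vietoris--Rips coindex of spheres. arXiv:2612.10355.

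\bibitem{Lyons} R.~Lyons. Random walks, capacity and percolation on trees. \emph{Ann. Probab.} 20 (1992).

\bibitem{MN} M.~Mendel and A.~Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.} 9 (2007).

\bibitem{Pisier} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206. Springer, 1986.

\bibitem{RM} S.~Rodr\'iguez Mart\'in. Some novel constructions of optimal Gromov--Hausdorff-optimal correspondences between spheres. arXiv:2409.02248.

\bibitem{Sidak} Z.~\v Sid\'ak. Rectangular confidence regions for the means of multivariate normal distributions. \emph{J. Amer. Statist. Assoc.} 62 (1967).

\bibitem{Witten} E.~Witten. Two dimensional gauge theories revisited. \emph{J. Geom. Phys.} 9 (1992).

\end{thebibliography}

\end{document}
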